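\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Linear DEs for semi-classical $\beta$ ensembles]{Linear differential equations of least order for the resolvents of the semi-classical $\beta$ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
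Rahman and Forrester showed that, for even $\beta$, the eigenvalue densities of the Gaussian, Laguerre and Jacobi ensembles obey linear differential equations of order $\beta+1$. We treat every $\beta>0$ and every weight with a rational logarithmic derivative, and so in particular every polynomial potential. The density and resolvent obey linear differential equations with polynomial coefficients, of order and degree bounded in the number of eigenvalues, if and only if $\beta$ is rational. For $\beta=2p/q$ the order is at most $r_d(p)r_d(q)-1$. Here $d+2$ counts the singularities of the weight, $r_d(2)=d+2$, and $r_d(n)=2+(n-1)n^{d-1}$ for $n\neq2$. For generic weights this order is proved to be the least possible, unless $\beta$ or $4/\beta$ is an odd integer greater than one. The equations come from a formula of Christoffel--Darboux type that holds at all rational $\beta$.
\end{abstract}

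\maketitle

\section{Introduction}\label{s1}
The $\beta$ ensemble with weight $w$ is the law of $N$ real eigenvalues with probability density proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^Nw(x_l)\prod_{1\leq j<k\leq N}|x_k-x_j|^{\beta},\qquad \beta=2\kappa>0.
\end{equation}
We write $\rho=\rho_{(1),\beta,N}$ for its eigenvalue density, which has total mass $N$, and
\[
W(x)=W_{\beta,N}(x)=\int\frac{\rho(t)}{x-t}\,\dd t
\]
for its resolvent. Both are integrals whose dimension grows with $N$. We ask when they satisfy linear differential equations whose size does not.

For the Gaussian, Laguerre and Jacobi weights this question has a long history. Third-order equations at $\beta=2$ appear in \cite{LM79,GT05}, and in the Gaussian case they are equivalent to the Harer--Zagier recursion \cite{HZ86}. Fifth-order equations for the Gaussian weight at $\beta=1,4$ appear in \cite{WF14}. Rahman and Forrester \cite{RF21} gave a common derivation. They showed that, for the three classical weights and even $\beta$, the density satisfies an equation of order $\beta+1$ and the resolvent an inhomogeneous version of it, and they reached the coupling $4/\beta$ by duality. Recent applications to edge expansions are in \cite{FRS26a,FRS26b}. The derivation in \cite{RF21} trades the $N$-fold integral for a $\beta$-fold Selberg integral, to which the Fuchsian system of \cite{FR12} applies. That step is special to the classical weights.

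Call a weight $w\geq0$ \emph{semi-classical} if it has positive mass and finite moments, and
\[
w'(x)=h(x)w(x),\qquad x\in\R\setminus\mathcal S,
\]
for a real rational function $h$ and a finite set $\mathcal S\subset\R$ containing its real poles. Hard walls, jumps and gaps in the support are allowed. For $z$ on the Riemann sphere, let $\nu(z)$ be the order of the pole of $h(x)\,\dd x$ at $z$. Raise it to $1$ if it is $0$ and $z\in\mathcal S\cup\{\infty\}$, and then double it if $z$ is interior to the convex hull of the support. Put
\begin{equation}\label{defd}
d=\sum_z\nu(z)-2 .
\end{equation}
The classical weights have $d=1$. The weight $e^{-V}$, with $V$ a polynomial, has $d=\deg V-1$.

For $d>1$, the known results on the density concern $\beta=1,2,4$. At $\beta=2$, a third-order equation follows from the Christoffel--Darboux formula and the $2\times2$ differential system for the orthogonal polynomials \cite{FIK92,Ma95}. At $\beta=1,4$, equations of bounded order are implicit in Widom's finite rank formula \cite{Wi99}, and polynomial potentials admit Riemann--Hilbert problems of fixed size \cite{Pi08,Li23}. Beyond these couplings, the closest work that we know of is Rumanov's construction of Lax pairs for the soft edge distribution at even $\beta$ \cite{Ru15}.

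Several of our tools come from elsewhere. The contour manipulations are those of Dotsenko and Fateev \cite{DF84}, as developed in the topological construction of quantum group representations \cite{FW91,Ma22}; integrals with two kinds of charge also originate in \cite{DF84}. The reduction of a large monodromy representation to a small one at special couplings has a model in \cite{ILT15}. Our kernel \eqref{Kord} is a confluent case of the ratios of characteristic polynomials studied in \cite{DL15} and used at rational $\beta$ in \cite{BH26}. The duality $\beta\leftrightarrow4/\beta$ for Jacobi averages is known from \cite{DP12,FRW17}.

\subsection*{Outline and key results}
For $\kappa=p/q$ in lowest terms, define
\begin{equation}\label{defR}
R=r_d(p)\,r_d(q)-1,\qquad
r_d(n)=\begin{cases}2+(n-1)n^{d-1},&n\neq2,\\ d+2,&n=2.\end{cases}
\end{equation}
\begin{itemize}
\item Section \ref{s2} proves that, for every semi-classical weight and every $N$, there is a non-zero operator $\D$ of order at most $R$ such that $\D\rho=0$ and $\D W$ is a polynomial (Theorem \ref{Tmain}). Its coefficients are polynomials whose degree is bounded in terms of $p,q,d$ alone.
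\item In \S\ref{s3.1} we show that, for irrational $\beta$ and every semi-classical weight, any equation for $\rho$ has order at least $(N-1)/2$ (Theorem \ref{Tirr}).
\item In \S\ref{s3.2} we show, for each $d$ and generic weights of the form \eqref{model}, that $R$ is the least order compatible with bounded degree (Theorem \ref{Topt}). Here we assume that neither $\beta$ nor $4/\beta$ is one of $3,5,7,\dots$.
\end{itemize}
Thus $R=3$ at $\beta=2$, and $R=2d+3$ at $\beta=1,4$. For even $\beta\geq6$ we have $R=3+(\beta-2)(\beta/2)^{d-1}$, which is the order $\beta+1$ of \cite{RF21} when $d=1$. Section \ref{s4} gives consequences for moments, correlation functions and scaling limits.

We do not obtain closed forms for the coefficients of $\D$; already at $\beta=2$ they involve functions of Painlev\'e type \cite{Ma95}. We also leave open the minimality of $R$ at the excluded couplings, and for particular weights such as $e^{-V}$.

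\section{Differential Equations}\label{s2}
In this section $\kappa=p/q$ is in lowest terms, so that $Q=e^{2\pi\ii\kappa}$ is a primitive $q$th root of unity. Constants $C$ depend only on $p,q,d$, while constants implied by ${\rm O}(\cdot)$ may depend on all parameters. We write $\Pi_A$ for the polynomials in $x$ of degree at most $A$. By Appendix \ref{A}, it will be enough to study the \emph{model weights}
\begin{equation}\label{model}
w(t)=t^{a_0}\prod_{k=1}^d(1-\zeta_kt)^{a_k}\,\chi_{0<t<1},\qquad \zeta_1=1,\quad \zeta_2,\dots,\zeta_d\in\C\setminus[1,\infty),
\end{equation}
with $a_0,a_1>-1$ and $a_2,\dots,a_d\in\C$. Set $z_0=0$, $z_k=1/\zeta_k$ and $\alpha_k=e^{2\pi\ii a_k}$.

The resolvent will be extracted from the kernel
\begin{equation}\label{Kord}
K(x,y)\propto\Big\langle\prod_{i=1}^N\frac{(y-t_i)^p}{(x-t_i)^p}\Big\rangle .
\end{equation}
Its dependence on $x$ is controlled by monodromy. In $y$ it is a polynomial and has no monodromy, but continuation in $N$ exchanges the two variables.

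\subsection{Contour integrals and their monodromy}\label{s2.1}
Take simple oriented arcs that are disjoint apart from their ends, and assign to each a number of points, $N$ in all. We integrate a continuous branch of
\begin{equation}\label{integrand}
\prod_{i}w(t_i)\prod_{i<l}(t_l-t_i)^{2\kappa},
\end{equation}
times a symmetric function, over the configurations in which the points on each arc are in order. A \emph{phase} will mean a monomial in $-1,e^{\pm\pi\ii\kappa},\alpha_1^{\pm1},\dots,\alpha_d^{\pm1}$. We write $[n]=1+Q+\dots+Q^{n-1}$, and Gaussian binomials have base $Q$ unless marked otherwise. Two standard rules will be used \cite{FW91,Ma22}.
\begin{itemize}
\item \emph{Cutting.} By Cauchy's theorem the arcs may be deformed, with their ends fixed. An arc may be cut into consecutive pieces, and one then sums over the ways of sharing its points among them.
\item \emph{Merging.} Parallel arcs carrying $n_1,\dots,n_m$ points may be merged into one. Up to a phase, this multiplies the integral by the Gaussian multinomial coefficient with parts $n_1,\dots,n_m$. Indeed, each interleaving of the points is weighted by $Q$ to the power of its number of inversions.
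\end{itemize}
A \emph{lasso} is a closed arc that leaves $0$ along the segment $[0,x]$, circles $x$ anticlockwise, and returns. Suppose it carries $j$ points, and that the integrand contains $\prod_i(x-t_i)^\lambda$ with $\lambda>-1$. Cutting it at $x$ and merging the two strands replaces it by the segment $[0,x]$, with the factor
\begin{equation}\label{lasso}
\sum_{m=0}^j(-e^{2\pi\ii\lambda})^mQ^{m(m-1)/2}\qb{j}{m}=\prod_{l=0}^{j-1}(1-e^{2\pi\ii\lambda}Q^l).
\end{equation}
Here $m$ counts the points on the returning strand.

For the rest of \S\ref{s2.1} we assume that the parameters are \emph{admissible}. This means that $N\geq dq$, that all $a_k\in(0,1)$, that $\alpha_0,\dots,\alpha_d$ are algebraically independent, and that the $z_k$ are finite with arguments $0=\theta_1<\dots<\theta_d<2\pi$. Let $\gamma_k=[0,z_k]$. For $0\leq k\leq d$ let $\Sigma_k$ be the sector $\theta_k<\arg x<\theta_{k+1}$, where $\theta_0=\theta_d-2\pi$ and $\theta_{d+1}=2\pi$. These values of the argument fix the branch of $t^{a_0}$. The sectors $\Sigma_0$ and $\Sigma_d$ differ only in that branch.

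For $x$ in one of the sectors, let $e(\mathbf n;j)$ be the cycle with $n_k$ points on $\gamma_k$ for each $k$ and $j=N-\sum_kn_k$ points on the lasso. We call $j$ its \emph{level}. Let $L$ be the abstract vector space with basis
\[
e_0=e(N,0,\dots,0;0),\qquad e_q=e(N-q,0,\dots,0;q),
\]
together with the $e(\mathbf n;j)$ such that $0<j<q$ and $n_2,\dots,n_d<q$. When $q=2$ we keep only those with $n_2+\dots+n_d\leq1$. Then $\dim L=r_d(q)$. Write $L^\circ$ for the span of the levels $0<j<q$.

Let $\mathcal P$ be the space of symmetric polynomials in $t_1,\dots,t_N$ of degree at most $p$ in each variable. For $F\in\mathcal P$ and $e\in L$, let $G_F^e(x)$ be the integral over $e$ of \eqref{integrand} times $F\prod_i(x-t_i)^{-p}$.

\begin{lemma}\label{Lmon}
There are linear maps $I_k,O_k,T$ of $L$, independent of $F$, with the following properties. On continuation from $\Sigma_{k-1}$ to $\Sigma_k$, the function $G_F^e$ becomes $G_F^{I_ke}$ if $x$ crosses $\gamma_k$, and $G_F^{O_ke}$ if $x$ passes beyond $z_k$. The function $G^e_F$ on $\Sigma_d$ equals $G_F^{Te}$ on $\Sigma_0$. With a phase omitted from each term,
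\begin{align*}
T\,e(\mathbf n;j)&=\alpha_0^j\,e(\mathbf n;j),\\
I_k\,e(\mathbf n;j)&=\sum_{i=0}^{\min(n_k,\,q-j)}\qb{j+i}{i}\,e(\mathbf n-i\mathbf 1_k;j+i),\\
O_k\,e(\mathbf n;j)&=e(\mathbf n;j)+[n_k+1](1-\alpha_kQ^{n_k})(1-Q^{j-1})\,e(\mathbf n+\mathbf 1_k;j-1)+\cdots.
\end{align*}
Here $\mathbf 1_k$ is the $k$th unit vector, the dots stand for lower levels, and negative levels are absent. The entries of $I_k$ and $O_k$ lie in $\mathbb F=\Q(e^{\pi\ii\kappa},\alpha_1,\dots,\alpha_d)$.
\end{lemma}

\begin{proof}
We first show that integrals of level $j>q$ vanish. Keep the arcs fixed, write the exponent $-p$ as $-q\kappa$, and regard $\kappa$ as a variable. The integral is analytic for $\operatorname{Re}\kappa>0$. For small $\kappa>0$ it contains the factor $l=q$ of \eqref{lasso}, which is zero.

When $x$ crosses $\gamma_k$, it pushes that segment ahead of itself. The deformed segment is a reversed lasso, enclosing the original one, followed by $\gamma_k$. Cutting it and merging the two lassos gives the formula for $I_k$. The binomial vanishes when $0<j<q=j+i$, so $I_k$ preserves $L$.

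When $x$ passes beyond $z_k$, the lasso becomes $c\,\ell\,c^{-1}$, where $c$ is a loop from $0$ around $\gamma_k$ and $\ell$ is the lasso of the new sector. Cut it accordingly, and suppose that $i$ points lie on the two copies of $c$.
\begin{itemize}
\item The terms with $i=j\geq1$ add up to an integral over the path $c\,c^{-1}$, because the integrand is not branched at $x$. This path can be shrunk to $0$, so their sum is zero.
\item For $0<i<j$, merge the four strands of $c$ and $c^{-1}$ with $\gamma_k$. This gives multinomial coefficients with total $n_k+i$. If $k\geq2$, all their parts are less than $q$, so they vanish when $n_k+i\geq q$.
\end{itemize}
Hence $O_k$ preserves $L$. This includes the case $q=2$, where the only possible descent is from $e_q$ to level $1$. For $i=1$, the two strands of $c$ give $[n_k+1](1-\alpha_kQ^{n_k})$. The copy $c^{-1}$ gives the same with the opposite sign and a factor $Q$ for each of the $j-1$ points on $\ell$.

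Neither crossing changes the branch of $t^{a_0}$. The passage from $\Sigma_d$ to $\Sigma_0$ changes it once for each point on the lasso.
\end{proof}

Call $S\subset L$ \emph{invariant} if it is preserved by the maps that Lemma \ref{Lmon} associates with closed paths based in $\Sigma_0$.

\begin{lemma}\label{Linv}
\begin{enumerate}
\item[(i)] An invariant subspace $S$ is the direct sum of its parts $S^j$ of level $j$, and $\dim S^1\leq\dots\leq\dim S^{q-1}$.
\item[(ii)] The only invariant subspace containing $e_0$ is $L$.
\item[(iii)] Let $q\geq3$. If $S\subset L^\circ$ is invariant and $\dim S^1=\dots=\dim S^{q-1}$, then $S=0$ or $S=L^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_0=S$ and $S_k=I_kS_{k-1}=O_kS_{k-1}$. Put $I=I_d\cdots I_1$ and $O=O_d\cdots O_1$. Let $\omega$ span the top exterior power of $S$, and let $J_+$ and $J_-$ be the highest and lowest total levels that occur in $\omega$.

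The vector $\omega$ is an eigenvector of $TO$. As $O$ never raises the level, its components of level $J_+$ show that the eigenvalue lies in $\alpha_0^{J_+}\mathbb F^\times$. Likewise $\omega$ is an eigenvector of $TI$ with eigenvalue in $\alpha_0^{J_-}\mathbb F^\times$. The ratio of the two is an eigenvalue of an exterior power of $O^{-1}I$, so it is algebraic over $\mathbb F$. As $\alpha_0$ is transcendental over $\mathbb F$, we get $J_+=J_-$. Since $O_k$ preserves $J_+$ and $I_k$ preserves $J_-$, the same equality holds for each $S_k$. Thus each $S_k$ is stable under multiplying level $j$ by $c^j$, for any $c\neq0$, and so is graded.

It follows that each homogeneous part of $I_k$ and of $O_k$ maps $S_{k-1}$ into $S_k$. Identify the $S_k$ with one another by the diagonal parts of the $I_k$, which only changes phases. Then $S$ is stable under all these homogeneous parts. In particular it is stable under the part $A_k$ of $I_k$ that raises the level by one, and the part $B_k$ of $O_k$ that lowers it by one. For $1\leq j\leq q-2$, the map $A_1$ is a bijection from level $j$ of $L$ to level $j+1$, because $n_1\geq1$ and $[j+1]\neq0$. This proves (i).

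Let $e_j=e(N-j,0,\dots,0;j)$. If $q\geq3$ and $k\geq2$, then $B_kA_1$ acts on level $1$ by raising $n_k$, with a non-zero coefficient whenever $n_k<q-1$. So $e_1$ generates $L^\circ$. The homogeneous parts of $I_1e_0$ are non-zero multiples of $e_0,\dots,e_q$, which proves (ii) for $q\neq2$. For $q=2$, the remaining basis vectors are multiples of the $B_ke_2$ with $k\geq2$.

In (iii) we have $A_1S^1=S^2$, so $S^1$ is stable under $A_1^{-1}A_k$ for $k\geq2$. This map lowers $n_k$, and it kills a basis vector exactly when $n_k=0$. Given a non-zero vector of $S^1$, choose a basis vector occurring in it with $n_2+\dots+n_d$ maximal, and apply $A_1^{-1}A_k$ exactly $n_k$ times for each $k\geq2$. The result is a non-zero multiple of $e_1$, so $S=L^\circ$.
\end{proof}

For a space $X$ of functions, $\Pi_AX$ denotes the span of the products of its elements with those of $\Pi_A$.

\begin{proposition}\label{Pwr}
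Let $X$ be the span of the $\partial_x^bG_F^{e_0}$ with $F\in\mathcal P$ and $b\leq R+1$. Then
\[
\dim\Pi_AX\leq r_d(q)A+C\qquad\text{for all }A\geq0.
\]
\end{proposition}

\begin{proof}
We need two estimates. As $x\to\infty$ in a slightly enlarged sector, choose a lasso of length ${\rm O}(|x|)$ that stays at distance at least $|x|/2$ from $x$. Taking absolute values, for $e$ of level $j$,
\begin{equation}\label{estinf}
G_F^e(x)={\rm O}\big(|x|^{-pN+2\kappa jN+C}\big)={\rm O}\big(|x|^{\kappa N(2j-q)+C}\big).
\end{equation}
Next, every continuation of $G_F^e$ satisfies
\begin{equation}\label{estz}
G_F^e(x)={\rm O}\big(|x-z_k|^{-pq}\big)
\end{equation}
as $x\to z_k$ with bounded argument. To see this, start with $x$ on a small circle about $z_k$, and arrange the arcs to be radial in a surrounding annulus. Shrink the enclosed disc and prolong the radial pieces. The arcs then have bounded length, and $|t-x|\geq c\max(|t-z_k|,|x-z_k|)$ on them for some $c>0$. Label the points by increasing $u_i=|t_i-z_k|$. The Vandermonde factor is ${\rm O}(\prod_iu_i^{2\kappa(i-1)})$, which absorbs $|x-t_i|^{-p}$ for every $i>q$. The first $q$ points give \eqref{estz}. By Cauchy's inequalities, both estimates can be differentiated.

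Let $S$ be the set of $e$ with $G_F^e=0$ for all $F$. It is invariant, and we may assume $e_0\notin S$. Let $m_j$ be the dimension of level $j$ of $L/S$, and let $r=\sum_jm_j\leq r_d(q)$. By Lemma \ref{Linv}(i), $m_0=1\geq m_q$ and $m_1\geq\dots\geq m_{q-1}$. Hence
\begin{equation}\label{balance}
\sum_{j=0}^qm_j(2j-q)\leq0 .
\end{equation}

Regard each $\partial_x^bG_F$ as a function with values in $(L/S)^*$. Let $\Delta$ be the determinant of any $r$ of them with $b\leq R+1$. Continuation around $z_k$ multiplies $\Delta$ by a constant that does not depend on this choice. By \eqref{estz}, $\Delta={\rm O}(|x-z_k|^{-C})$. Computing in a graded basis in each sector, \eqref{estinf} and \eqref{balance} give $\Delta={\rm O}(|x|^C)$ at infinity. Therefore
\[
\Delta=P(x)\prod_{k=0}^d(x-z_k)^{c_k},\qquad P\in\Pi_C,
\]
with the same exponents $c_k$ for every choice.

The values of all the $\partial_x^bG_F$ at a point span $(L/S)^*$, by Taylor's theorem. Their span over the meromorphic functions grows strictly with the allowed range of $b$ until it stabilises. So there are $v_1,\dots,v_r$ among them, with $b<r$, whose determinant has polynomial part $P_0\neq0$. Apply Cramer's rule and evaluate at $e_0$. This gives $P_0X\subset\sum_{i=1}^r\Pi_C\,v_i(e_0)$, so $\dim\Pi_AX\leq r(A+C+1)$.
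\end{proof}

\subsection{Continuation in the number of eigenvalues}\label{s2.2}
Give each point $t_i$ a charge $\epsilon_i\in\{1,-1/\kappa\}$, and put $s_m=\sum_i\epsilon_it_i^m$ and $N=s_0$. For $f\in\Q[s_1,s_2,\dots]$ consider the unnormalised integral
\[
\mathcal I(f)=\int f\,\prod_iw(t_i)^{\epsilon_i}\prod_{i<l}(t_l-t_i)^{2\kappa\epsilon_i\epsilon_l}\,\dd t
\]
over ordered points in $(0,1)$, with exponents $a_k$ for which it converges. If all charges are $1$, we have the \emph{ordinary} ensemble \eqref{pdf}. If there are $M$ points of charge $-1/\kappa$, we have a \emph{dual} ensemble. It has coupling $4/\beta$, weight $w^{-1/\kappa}$, and $N=-M/\kappa$.

Suppose first that $\zeta_2=\dots=\zeta_d=0$, and define
\[
\mathcal L_k=\kappa\sum_{l=0}^ks_ls_{k-l}+\big((1-\kappa)(k+1)+a_0\big)s_k+\sum_{m\geq1}m\,s_{m+k}\frac{\partial}{\partial s_m}.
\]
Integrate by parts along the vector field $\sum_it_i^k(t_i-1)\partial_{t_i}$. Both charges satisfy $1-\kappa\epsilon^2=(1-\kappa)\epsilon$, so for any assignment of charges
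\begin{equation}\label{loop}
\mathcal I\big((\mathcal L_k-\mathcal L_{k-1}+a_1s_k)f\big)=0,\qquad k\geq1 .
\end{equation}
Give $s_m$ degree $m$. Write each monomial of a given positive degree as $s_kf$ in one way, and take the corresponding equations \eqref{loop}. On the integrals of that degree, their matrix is $\sigma\,\mathrm{Id}$ plus a rational matrix, where $\sigma=a_0+a_1+2\kappa N$. By induction on the degree, for transcendental $\sigma$ we have $\mathcal I(f)=\mathcal I(1)\,\mathsf J(f)$, with one universal $\mathsf J(f)\in\Q(\sigma)[N,a_0]$.

For general $\zeta$, define the formal series
\begin{equation}\label{formal}
\E(f)=\mathsf J\Big(f\exp\Big(-\sum_{m\geq1}\frac{s_m}{m}\sum_{k=2}^da_k\zeta_k^m\Big)\Big)\in\Q(N,a_0,\dots,a_d)[[\zeta_2,\dots,\zeta_d]].
\end{equation}
For an ensemble with transcendental $\sigma$, this is the Taylor series of $\mathcal I(f)$ divided by the Jacobi value of $\mathcal I(1)$, and it converges when $|\zeta_2|,\dots,|\zeta_d|<1$. For any ensemble we write $\E(f)$ for this ratio.

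Call $N$, the $a_k$, the $\zeta_k$ and the $\E(f)$ the \emph{coordinates}. A polynomial over $\Q$ in the coordinates is an \emph{identity} if it vanishes as a formal series. By analyticity in the parameters, an identity vanishes on every ordinary or dual ensemble. A family of ensembles is \emph{dense} if only identities vanish on it. The coefficients in \eqref{formal} are rational in $(N,a)$. So a family is dense if it contains infinitely many values of $N$ and, for each of them, almost all $a$ in an open real box and all $\zeta$ in an open subset of the real or complex unit polydisc. In particular the admissible ordinary ensembles are dense. So are the dual ensembles that are admissible for their own coupling and weight.

We now define the kernel for all values of the coordinates by
\[
K(x,y)=\Big(\frac yx\Big)^{pN}\E\Big(\exp\Big(p\sum_{m\geq1}\frac{s_m}{m}(x^{-m}-y^{-m})\Big)\Big)=\sum_{m,n\geq0}K_{mn}\,x^{-pN-m}y^{pN-n}.
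\]
Put $f_n(x)=\sum_mK_{mn}x^{-pN-m}$ and $g_m(x)=\sum_nK_{mn}x^{pN-n}$. Let $X$ be spanned by the derivatives of order at most $R+1$ of the $f_n$, and $Y$ by those of the $g_m$.

\begin{proposition}\label{Pcd}
For all $A\geq0$, both formally and for every ordinary ensemble with a model weight,
\begin{equation}\label{hilb}
\dim\Pi_AX\leq r_d(q)A+C,\qquad \dim\Pi_AY\leq r_d(p)A+C .
\end{equation}
Moreover
\begin{equation}\label{CD}
K(x,y)=\sum_{l=1}^C\varphi_l(x)\psi_l(y),\qquad \varphi_l\in\operatorname{span}\{f_n\},\quad\psi_l\in\operatorname{span}\{g_m\}.
\end{equation}
\end{proposition}

\begin{proof}
Each inequality says that certain minors vanish, and these minors are polynomials in the coordinates. So it is enough to check each one on a dense family.

For an ordinary ensemble, $K$ is the kernel \eqref{Kord}. Each $f_n$ is then of the form $G_F^{e_0}$ with $F\in\mathcal P$, and Proposition \ref{Pwr} gives the first inequality.

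For a dual ensemble, $K$ is proportional to the integral of $\prod_i(x-t_i)^q(y-t_i)^{-q}$, and $\kappa$ is replaced by $q/p$. Proposition \ref{Pwr}, with $p$ and $q$ exchanged, gives the second inequality.

The case $A=0$ bounds the rank of the matrix $(K_{mn})$, which gives \eqref{CD}.
\end{proof}

At $\beta=2$, formula \eqref{CD} corresponds to the Christoffel--Darboux expression for \eqref{Kord} in terms of two orthogonal polynomials and their Cauchy transforms.

\subsection{The equations for the density and resolvent}\label{s2.3}

\begin{theorem}\label{Tmain}
Let $\beta=2p/q$ with $p,q$ coprime, let $d\geq1$, and define $R$ by \eqref{defR}. There is a constant $C=C(p,q,d)$ with the following property. For every $N\geq1$ and every semi-classical weight whose parameter \eqref{defd} is at most $d$, there are polynomials $c_0,\dots,c_R\in\Pi_C$, not all zero, and $P\in\Pi_C$, such that
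\begin{equation}\label{ode}
\D\,W_{\beta,N}=P,\qquad \D\,\rho_{(1),\beta,N}=0,\qquad\text{where }\D=\sum_{j=0}^Rc_j(x)\frac{\dd^j}{\dd x^j}.
\end{equation}
The first equation holds on $\C\setminus\R$, and the second holds on $\R$ in the sense of distributions.
\end{theorem}

\begin{proof}
Take first a positive model weight. Write $r=r_d(q)$ and $r'=r_d(p)$, and let $u_1,\dots,u_n$ be a basis of $X$, so that $n\leq C$. By \eqref{hilb}, for $A=C$ the relations among the $u_i$ with coefficients in $\Pi_A$ form a space of dimension greater than $(n-r-1)(A+1)$. A subspace of $\C(x)^n$ of dimension $k$ meets $\Pi_A^n$ in complex dimension at most $k(A+1)$. Hence at least $n-r$ of these relations are independent over $\C(x)$. We solve them by Cramer's rule, and treat $Y$ in the same way. With a larger $C$, this gives non-zero $P_0,P_1\in\Pi_C$ and series $v_i,v'_l$ such that
\[
P_0X\subset\sum_{i=1}^{r}\Pi_C\,v_i,\qquad P_1Y\subset\sum_{l=1}^{r'}\Pi_C\,v_l'.
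\]
The span $XY$ of the products therefore satisfies
\[
\dim\Pi_AXY\leq rr'(A+2C+1)=(R+1)(A+2C+1)\qquad\text{for all }A.
\]

Now $K(x,x)=\E(1)>0$ and $\partial_yK(x,y)|_{y=x}=p\,\E(1)W(x)$. By \eqref{CD}, the $R+2$ series $1,W,W',\dots,W^{(R)}$ lie in $XY$. For $A=2C(R+1)$ we have $(R+2)(A+1)>(R+1)(A+2C+1)$. So these series satisfy a non-trivial relation with coefficients in $\Pi_A$, which is the first equation of \eqref{ode}. Here $\D\neq0$, since otherwise $P=0$ as well.

The existence of such a pair $(\D,P)$ is unaffected by real affine changes of $x$. It also survives locally uniform limits of $W$ on $\C\setminus\R$: normalise the coefficient vector of $(\D,P)$ to length one and pass to a convergent subsequence. Lemma \ref{Lapp} thus gives the first equation for all semi-classical weights. The second is the difference of the boundary values of the first on the two sides of $\R$.
\end{proof}

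\section{Lower Bounds on the Order}\label{s3}
We write
\[
\mu_j(a)=\exp\big(2\pi\ii(ja+\kappa j(j-1))\big)
\]
for the factor that \eqref{integrand} acquires when $j$ points turn together about a singularity with exponent $a$. We will also use Gauss's identity
\begin{equation}\label{gauss}
y^m=\sum_{j=0}^m\qb{m}{j}\prod_{l=0}^{j-1}(y-Q^l).
\end{equation}

\subsection{Irrational couplings}\label{s3.1}
In this subsection $\kappa>0$ is arbitrary, and $q\leq\infty$ is the multiplicative order of $Q$.

\begin{lemma}\label{Ledge}
Let $w\geq0$ have finite moments and support in $[0,\infty)$. Suppose that $w(t)=t^au(t)$ for small $t>0$, with $u$ analytic at $0$ and $u(0)>0$. If $1\leq n\leq\min(N,q)$ and $\mu_n=\mu_n(a)\neq1$, then $\mu_n$ is an eigenvalue of the monodromy about $0$ on the span of the continuations of $\rho$.
\end{lemma}

\begin{proof}
Let $x$ be small, with $0<\arg x<2\pi$. Let $E_j(x)$ be the integral of \eqref{integrand} with $j$ points on $[0,x]$ and $N-j$ points on $[0,\infty)$. We give the points of $[0,x]$ and their ordered differences the argument $\arg x$. For $s>0$ and $t\in[0,x]$ we take the principal value of $(s-t)^{2\kappa}$. Let $W_j(x)$ be the same integral with the segment replaced by a lasso and with $\sum_i(x-t_i)^{-1}$ inserted. Then $W_0$ is a positive multiple of $W$. Applying $\partial_x\partial_\lambda$ at $\lambda=0$ to the rule \eqref{lasso} gives
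\[
W_j=-2\pi\ii\prod_{l=1}^{j-1}(1-Q^l)\,E_j',\qquad j\geq1 .
\]
By dominated convergence, $E_j\sim b_jx^{j(a+1)+\kappa j(j-1)}$ as $x\to0$, with $b_j>0$. These exponents are positive and increasing. So the $W_j$ with $1\leq j\leq\min(N,q)$ are linearly independent, and the later ones vanish.

Let $\mathsf M$ be continuation clockwise about $0$. This is a crossing of the positive axis, as in the formula for $I_k$. The points of the inner lasso pass those of the outer lasso on their left, so the binomials have base $Q^{-1}$. Restoring $\arg x$ to $(0,2\pi)$ then gives
\[
\mathsf MW_j=\sum_{i\geq j}\qb{i}{j}_{Q^{-1}}\mu_i^{-1}W_i .
\]
Put $\phi_j=\qb{n}{j}_{Q^{-1}}\prod_{l=0}^{j-1}(1-e^{2\pi\ii a}Q^{n-1+l})$, which is zero for $j>n$. With $y=e^{-2\pi\ii a}Q^{1-n-j}$, identity \eqref{gauss} gives
\[
\sum_{i=j}^n\qb{i}{j}_{Q^{-1}}\mu_i^{-1}\phi_i=\mu_j^{-1}\phi_j\sum_{m=0}^{n-j}\qb{n-j}{m}\prod_{l=0}^{m-1}(y-Q^l)=\mu_j^{-1}y^{n-j}\phi_j=\mu_n^{-1}\phi_j .
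\]
So the functional $W_j\mapsto\phi_j$ on $\operatorname{span}\{W_j:j\geq1\}$ is a left eigenvector of $\mathsf M$ with eigenvalue $\mu_n^{-1}$. The continuation of $\rho$ is a non-zero multiple of $(\mathsf M-1)W_0$, which lies in this span. By the case $j=0$, the functional takes the value $\mu_n^{-1}-1\neq0$ on that vector.
\end{proof}

\begin{theorem}\label{Tirr}
Let $\beta$ be irrational and $w$ semi-classical. Every non-zero linear differential operator with polynomial coefficients that annihilates $\rho_{(1),\beta,N}$ has order at least $(N-1)/2$.
\end{theorem}

\begin{proof}
Suppose first that the left end of the support is finite and $h$ has at most a simple pole there. After a translation, Lemma \ref{Ledge} applies with $q=\infty$. If $\mu_n=\mu_{n'}$ and $n\neq n'$, then $a+\kappa(n+n'-1)$ is rational, and this determines $n+n'$. Thus $\mu_0,\dots,\mu_N$ take each value at most twice. They take at least $(N-1)/2$ values other than $1$, which proves the claim.

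In the remaining cases, apply $x\mapsto-x$ or $x\mapsto1/(x-z)$ to move that end to $+\infty$. This preserves the form \eqref{pdf} and the order of the equation. For large $t$ we now have $w(t)=t^ae^{-V(t)}u(t)$. Here $V$ is a polynomial of degree $m\geq1$ with positive leading coefficient, and $u$ is analytic and non-zero at $\infty$.

For large $x$ in the upper half-plane, let $E_j(x)$ be the integral of \eqref{integrand} with $j$ points on a path from $x$ to $+\infty$ and $N-j$ points on the support. For real $x$, let $P_n(x)$ be the probability that exactly $n$ eigenvalues exceed $x$. By merging, the boundary value of $E_j$ is a non-zero constant times $\sum_n\qb{n}{j}P_n$. Differentiating \eqref{gauss} at $y=1$ gives $n=\sum_{j\geq1}\qb nj\prod_{l=1}^{j-1}(1-Q^l)$. Since $\int_x^\infty\rho=\sum_nnP_n$, we conclude that $\rho$ continues to $\sum_{j=1}^Nc_jE_j'$ with every $c_j\neq0$.

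Take $x$ near the ray $\arg x=\pi/(2m)$ and use the variable $v=V(x)$, in a narrow sector about the positive imaginary axis. Choose the path $V(t)=v+\tau$, $\tau\geq0$. By dominated convergence, the integral over $\tau_1,\dots,\tau_j$ reduces at leading order to the positive integral of $\prod_ie^{-\tau_i}\prod_{i<l}(\tau_l-\tau_i)^{2\kappa}$. Hence
\[
c_jE_j'=e^{-jv}v^{\eta_j}(b_j+{\rm o}(1)),\qquad b_j\neq0,
\]
for some real $\eta_j$. These asymptotics may be differentiated, as they hold in a sector.

An annihilating operator has the form $v^\eta(\chi(\partial_v)+{\rm o}(1))$, where $\chi$ is a non-zero polynomial whose degree is at most the order. Applying it gives
\[
\sum_{j=1}^Ne^{-jv}H_j(v)=0,\qquad H_j=v^{\eta+\eta_j}\big(b_j\chi(-j)+{\rm o}(1)\big).
\]
Fix $j$, apply $\prod_{i\neq j}(\partial_v+i)^M$, and let $v\to\infty$ along the imaginary axis. Each term $i\neq j$ is ${\rm O}(|v|^{\eta+\eta_i-M})$, while the leading coefficient of term $j$ is multiplied by $\prod_{i\neq j}(i-j)^M$. For large $M$ this forces $\chi(-j)=0$. So the order is at least $N$.
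\end{proof}

\subsection{The least order at rational couplings}\label{s3.2}
We return to $\kappa=p/q$. Minimality has to be understood with bounded degree. For even $\beta$, for instance, $\rho/w$ is a polynomial, so $\rho$ satisfies a first-order equation whose degree grows with $N$. We will therefore work at a transcendental value of $N$.

The formal coordinates of \S\ref{s2.2} generate a countable field. Embed it in $\C$, and call the resulting values the \emph{generic point}. There $N,a_0,\dots,a_d$ are algebraically independent, and $K$ and $W=\sum_{m\geq0}\E(s_m)x^{-m-1}/\E(1)$ are formal series with complex coefficients.

We use the standard specialisation principle. Consider a condition on finitely many coordinates that is constructible over $\Q$. If it holds at the generic point, then it holds on every ensemble at which a certain polynomial, not an identity, is non-zero. We say that it holds \emph{off a hypersurface}. Applying this to the negation, a condition that holds on a dense family holds at the generic point. By Chevalley's theorem, the existence of an operator or a factorisation with prescribed order, degree and local exponents is constructible. So is the absence of logarithms when the integer differences between exponents are prescribed. For cyclic vectors, Fuchs' relation, and the correspondence between Fuchsian modules and monodromy representations, see \cite{PS03}.

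At the generic point, let $\mathcal M_f$ and $\mathcal M_g$ be the differential modules over $\C(x)$ generated by the $f_n$ and by the $g_m$. By \eqref{hilb}, their dimensions are at most $r_d(q)$ and $r_d(p)$.

\begin{lemma}\label{Lgen}
The module $\mathcal M_f$ is Fuchsian, and its singularities other than $z_0,\dots,z_d,\infty$ are apparent. Its monodromy at each $z_k$ is diagonalisable. Its monodromy representation has a subrepresentation $U_f$, with quotient $V_f$, such that:
\begin{enumerate}
\item[(i)] $V_f$ is irreducible of dimension $2$, with eigenvalues $\mu_0(a_k)$ and $\mu_q(a_k)$ at $z_k$;
\item[(ii)] the eigenvalues of $U_f$ at $z_k$ are among the $\mu_j(a_k)$ with $0<j<q$;
\item[(iii)] if $q\geq3$, then $U_f$ is zero or is irreducible of dimension $r_d(q)-2$.
\end{enumerate}
The same holds for $\mathcal M_g$, with $(q,\kappa,a_k)$ replaced by $(p,1/\kappa,-a_k/\kappa)$.
\end{lemma}

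\begin{proof}
Choose a cyclic vector $f$ of $\mathcal M_f$ that is a $\Q[x]$-linear combination of derivatives of the $f_n$. Let $\D_f$ be its minimal operator. We first study the same combination $f$ for admissible ordinary ensembles, where it is non-zero off a hypersurface. In this proof ``bounded'' means bounded independently of the ensemble.

By Lemma \ref{Linv}(ii), the continuations of $f$ span a quotient $L/S$, with level dimensions $m_j$ and $m_0=1$. The determinant argument of Proposition \ref{Pwr} shows that its minimal operator is Fuchsian and of bounded degree. Off a hypersurface, this operator is the specialisation of $\D_f$. Indeed, that specialisation annihilates $f$, and a non-zero minor rules out an annihilator of lower order and bounded degree.

For large $N$, equality holds in \eqref{balance}, since otherwise the polynomial part of the Wronskian would have negative degree. Thus $m_q=1$ and $m_1=\dots=m_{q-1}$. For $q\geq3$, Lemma \ref{Linv}(iii) gives $S=0$ or $S=L^\circ$. The subspace $L^\circ$ is invariant by the proof of Lemma \ref{Lmon}. Its image gives a right factor of the operator, again of bounded degree.

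Next we find the local monodromy. At $0$ it is $TI$, which is triangular with the scalar $\mu_j(a_0)$ on level $j$. For $k\geq1$, pull the tail of the lasso onto $\gamma_k$ and cut at $z_k$. As in Lemma \ref{Lmon}, this rewrites an integral of level $j\geq1$ in terms of lassos based at $z_k$ that carry between $1$ and $j$ points. A turn about $z_k$ is now a crossing of $\gamma_k$. It acts triangularly, with the scalar $\mu_j(a_k)$ on level $j$, and never raises a level $0<j<q$ to level $q$. So the monodromy at each $z_k$ is a root of $\prod_{j=0}^q(\,\cdot-\mu_j(a_k))$, and on the image of $L^\circ$ it is a root of the product over $0<j<q$. On $L/L^\circ$ the diagonal entries in Lemma \ref{Lmon} show that the eigenvalues are $1$ and $\alpha_k^q$ times a root of unity, hence $\mu_0(a_k)$ and $\mu_q(a_k)$. At infinity, $TO$ is triangular, and its diagonal entries on level $j$ are $(\alpha_0\cdots\alpha_d)^j$ times powers of $Q$.

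The exponents at $z_k$, and the $m_j$ growth exponents of level $j$ at infinity, therefore have the respective forms
\begin{equation}\label{expo}
ja_k+\delta,\qquad \kappa N(2j-q)+j\sum_{k=0}^da_k+\delta,\qquad \delta\in q^{-1}\mathbb Z .
\end{equation}
The estimates \eqref{estinf} and \eqref{estz} bound each $\delta$ on one side. Fuchs' relation then bounds it on the other side, and also bounds the exponents at the apparent singularities. Only finitely many patterns of exponents can occur, so the properties found so far form a constructible condition. It holds on a dense family, hence at the generic point. This proves everything except the irreducibility statements.

At the generic point, apply Fuchs' relation to any subquotient. Since $N,a_0,\dots,a_d$ are algebraically independent, \eqref{expo} shows that the sum of $2j-q$ over its exponents at infinity is zero. A line in $V_f$ would give the sum $\pm q$, so $V_f$ is irreducible. For $q\geq3$, a proper non-zero subrepresentation of $U_f$ would specialise to a proper non-zero invariant subspace of $L^\circ$ with sum zero. By Lemma \ref{Linv}(i) its levels would have equal dimensions, contrary to Lemma \ref{Linv}(iii).

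The claims for $\mathcal M_g$ follow in the same way from the dual ensembles.
\end{proof}

One composition factor of $\mathcal M_f\otimes\mathcal M_g$ is detected by neither the ordinary nor the dual ensembles. For it we use \emph{mixed} ensembles, defined when $\kappa>1$. These have $n\geq1$ ordered points $t_i\in(0,1)$ of charge $1$, and one point $s$ of charge $-1/\kappa$ on the upper semicircle from $0$ to $1$. We take real parameters with $a_0,a_1\in(0,1)$, with $\sigma$ transcendental, and with $|\zeta_k|<1$ for $k\geq2$.

\begin{lemma}\label{Lmix}
The mixed ensembles satisfy all identities and form a dense family. Their unnormalised resolvent
\[
\mathcal I\Big(\sum_{i=1}^n\frac1{x-t_i}-\frac{1}{\kappa(x-s)}\Big)
\]
is asymptotic to a non-zero multiple of $|x|^{(1-1/\kappa)a_0-1}$ as $x\to0^-$.
\end{lemma}

\begin{proof}
Put $a=a_0$ and $b=a/\kappa$, so that $0<b<a<1$. For $s$ near $0$, the distance $|s-t|$ is comparable to $|s|+t$. The Vandermonde factor is at most $\prod_{i\geq2}t_i^{2\kappa}$, which absorbs $\prod_{i\geq2}|s-t_i|^{-2}$. The integrand is thus ${\rm O}(t_1^a|s|^{-b}(t_1+|s|)^{-2})$, which is integrable. The same argument applies near $1$. The vector fields used for \eqref{loop} vanish at $0$ and $1$, so \eqref{loop} holds.

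Rescale $t_1$ and $s$ by $|x|$. The same bound justifies dominated convergence, and the part of the integral with $s$ away from $0$ stays bounded. The points $t_2,\dots,t_n$ contribute a positive constant. What remains is $-|x|^{a-b-1}$ times
\[
\int_0^\infty\!\!\int_0^{\ii\infty}\frac{t^as^{-b}}{(s-t)^2}\Big(\frac1{1+t}-\frac1{\kappa(1+s)}\Big)\dd s\,\dd t
=\frac{\pi^2b}{\sin\pi(a-b)}\Big(\frac{e^{-\pi\ii a}}{\sin\pi a}-\frac{e^{-\pi\ii b}}{\sin\pi b}\Big).
\]
Here the first term is integrated over $s$ first and the second over $t$ first, and every step is a beta integral. The right-hand side equals $-\pi^2b/(\sin\pi a\sin\pi b)\neq0$.

If the Jacobi value of $\mathcal I(1)$ were zero, then \eqref{loop} would make all moments vanish, and with them the resolvent. So it is non-zero, and \S\ref{s2.2} applies with $N=n-1/\kappa$.
\end{proof}

\begin{theorem}\label{Topt}
Let $\beta=2p/q$ with $p,q$ coprime, and suppose that neither $\beta$ nor $4/\beta$ is an odd integer greater than $1$. Fix $d\geq1$ and $A\geq0$. For all large $N$ and almost all real parameters in \eqref{model}, no non-zero operator of order less than $R$ with coefficients in $\Pi_A$ annihilates $\rho_{(1),\beta,N}$ on $(0,1)$.
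\end{theorem}

\begin{proof}
\emph{Reduction to the generic point.} If $\D$ is such an operator, then $x^R(1-x)^R\D$ annihilates $\rho$ as a distribution on $\R$, and so maps $W$ to a polynomial. Thus $1,W,\dots,W^{(R-1)}$ are dependent over $\Pi_{A+2R}$. This is the vanishing of minors that are analytic in the parameters. If the theorem failed, these minors would vanish for all parameters at infinitely many $N$, and would be identities. It is therefore enough to show that, at the generic point, the differential module $\mathcal M$ generated by $1$ and $W$ has dimension at least $R+1$.

The substitution $(\kappa,N,a_k,s_m)\mapsto(1/\kappa,-\kappa N,-a_k/\kappa,-\kappa s_m)$ exchanges ordinary and dual ensembles, and multiplies $W$ by a constant. So this claim is symmetric in $p$ and $q$. We may assume either that $p\geq q$ with $p,q\neq2$, or that $(p,q)=(1,2)$.

\emph{The possible composition factors.} By \eqref{CD}, $\mathcal M$ is a subquotient of $\mathcal M_f\otimes\mathcal M_g$. The monodromy of the latter has a filtration with quotients
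\begin{equation}\label{pieces}
U_f\otimes U_g,\qquad U_f\otimes V_g,\qquad V_f\otimes U_g,\qquad V_f\otimes V_g .
\end{equation}
The exponents at $z_k$ that come from levels $j$ and $j'$ lie in $(j-j'/\kappa)a_k+\Q$. Call $j-j'/\kappa$ their \emph{slope}. For $0\leq j\leq q$ and $0\leq j'\leq p$, the only two pairs with the same slope are $(0,0)$ and $(q,p)$.

On each of the first three spaces in \eqref{pieces}, an eigenvalue at $z_k$ thus determines $(j,j')$. The monodromy at $z_k$ of either tensor factor is then a polynomial in that of the product. The loops about $z_0,\dots,z_d$ generate the fundamental group. By Burnside's theorem and Lemma \ref{Lgen}, each of these three spaces is zero or irreducible when $p,q\neq2$. When $(p,q)=(1,2)$, we have $U_g=0$ and the monodromy of $U_f$ is scalar, so $U_f\otimes V_g$ is a sum of irreducible planes.

In all cases, none of the three has a composition factor of dimension one. As $1\in\mathcal M$, the trivial representation occurs in $V_f\otimes V_g$. A tensor product of irreducible complex representations is semisimple, so $V_g\cong V_f^*$ and $V_f\otimes V_g=\C\oplus\mathfrak{sl}(V_f)$.

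The summand $\mathfrak{sl}(V_f)$ is irreducible. Otherwise it has an invariant line, spanned by a matrix $Z$. If $Z$ is nilpotent, its kernel is invariant in $V_f$, which is impossible. If not, each generator multiplies $Z$ by $\pm1$. The eigenvalues of a generator on $\mathfrak{sl}(V_f)$ are $1$ and $\mu_q(a_k)^{\pm1}$, so the sign is $+$. This contradicts Schur's lemma.

\emph{All of them occur.} Off a hypersurface, the minimal operator of $W$ specialises to an annihilator of the resolvent with a regular singularity at $0$ and the same slopes. So any slope seen on a dense family, with $a_0$ irrational, is present in $\mathcal M$. Apply Lemma \ref{Ledge} to ordinary and dual ensembles with real parameters, and Lemma \ref{Lmix} to mixed ensembles. We find the following slopes:
\begin{itemize}
\item $q$, which occurs only in $\mathfrak{sl}(V_f)$;
\item $1$ if $q\geq3$, which occurs only in $U_f\otimes V_g$;
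\item $-1/\kappa$ if $p\geq3$, which occurs only in $V_f\otimes U_g$;
\item $1-1/\kappa$ if $p>q\geq3$, which occurs only in $U_f\otimes U_g$.
\end{itemize}
For $p,q\neq2$ it follows that $\dim U_f=r_d(q)-2$ and $\dim U_g=r_d(p)-2$, and that $\mathcal M$ has every composition factor in \eqref{pieces}. Its dimension is $r_d(p)r_d(q)=R+1$.

\emph{The case $(p,q)=(1,2)$.} Here $R+1=2d+4$, and $V_f\otimes V_g$ accounts for four dimensions. Each irreducible plane in $U_f\otimes V_g$ has the slope $1$ exactly once. So we must show that this slope has multiplicity at least $d$.

Take an admissible ensemble with $N$ even and $\E(1)\neq0$. Its resolvent is a $\C[x]$-combination of the $G_F^{e_0}$. By Lemma \ref{Linv}(ii), the span of its continuations contains the corresponding integrals of level $1$. Evaluating the lasso by a residue, and using $[N-1]=1$ when $k=1$, these are non-zero multiples of
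\begin{equation}\label{levelone}
w(x)\int_{\gamma_k}H(x,s)\,w(s)\,\dd s,\qquad 1\leq k\leq d.
\end{equation}
Here $H(x,s)$ is the integral of $\prod_iw(t_i)$ times the Vandermonde product of $(t_1,\dots,t_{N-2},x,s)$ over $0<t_1<\dots<t_{N-2}<1$. By de Bruijn's formula \cite[Ch.~6]{Fo10}, the coefficients of $H$ are the Pfaffian cofactors of the $N\times N$ skew moment matrix of $w$. The Pfaffian of that matrix is the partition function, so the coefficient matrix of $H$ is invertible. The Dixon--Anderson integral \cite[Ch.~4]{Fo10}, continued in the $z_k$, evaluates $\det[\int_{\gamma_k}s^{l-1}w(s)\,\dd s]_{k,l=1}^d$ as $\prod_k\Gamma(a_k+1)/\Gamma(\sum_k(a_k+1))$ times powers of the differences of the $z_k$. This is non-zero. So the $d$ functions \eqref{levelone} are independent, and each has slope $1$.
\end{proof}

\section{Recurrence Relations, Correlations and Scaling Limits}\label{s4}
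The bounds in Theorem \ref{Tmain} are uniform in the weight as well as in $N$. This has three direct consequences.

\begin{proposition}\label{Papp}
Let $\beta=2p/q$, let $w$ be semi-classical with parameter at most $d$, and take $R$ and $C$ from Theorem \ref{Tmain}.
\begin{enumerate}
\item[(i)] The moments $m_k=\int x^k\rho(x)\,\dd x$ satisfy a non-trivial linear recurrence with at most $R+C+1$ terms, whose coefficients are polynomials in $k$ of degree at most $R$.
\item[(ii)] For fixed $x_2,\dots,x_n$, the correlation function $\rho_{(n),\beta,N}(x,x_2,\dots,x_n)$ satisfies a homogeneous equation in $x$ as in \eqref{ode}, with $d$ replaced by $d+2n-2$.
\item[(iii)] Let $w$ depend on $N$, and suppose that $b_N\,\rho_{(1),\beta,N}(u_N+v_Nx)$ converges on an interval in the sense of distributions, where $v_N\neq0$. Then the limit is annihilated by a non-zero operator of order at most $R$ with coefficients in $\Pi_C$.
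\end{enumerate}
\end{proposition}

\begin{proof}
For (i), write $\D=\sum_{i,j}c_{ij}x^i\partial_x^j$ and pair $\D\rho=0$ with $x^k$. This gives
\[
\sum_{i,j}(-1)^jc_{ij}\,(k+i)(k+i-1)\cdots(k+i-j+1)\,m_{k+i-j}=0 .
\]
For (ii), the correlation function is a multiple of the density of $N-n+1$ eigenvalues with the semi-classical weight $w(x)\prod_{l=2}^n|x-x_l|^\beta$. For (iii), change variables in $\D$, normalise its coefficient vector to length one, and pass to a convergent subsequence.
\end{proof}

\begin{remark}
Part (iii) applies to any scaling limit that is known to exist. Besides the hard and soft edges considered in \cite{RF21}, it covers double scaling limits at critical points of polynomial potentials.
\end{remark}

\appendix
\section{Approximation by Model Weights}\label{A}

\begin{lemma}\label{Lapp}
A semi-classical weight with parameter at most $d$ is an iterated limit of weights that, up to constant factors and real affine maps, are positive weights of the form \eqref{model}. In each limit the resolvent converges locally uniformly on $\C\setminus\R$.
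\end{lemma}

\begin{proof}
Every limit below holds in $L^1((1+|x|)^m\dd x)$ for all $m$, by dominated convergence. The Vandermonde factor in \eqref{pdf} is at most $\prod_l(1+|x_l|)^{\beta(N-1)}$, so the resolvents converge too.

On each component of $\R\setminus\mathcal S$ we have $w=c\,e^{-U(x)}\prod_z(x-z)^{a_z}$. The constant $c$ depends on the component, and $U$ is a real rational function whose poles have order one less than those of $h\,\dd x$. For large $M$, replace $e^{-U}$ by
\[
\max(1-U/M,0)^M\leq e^{-U}.
\]
At a pole of $U$ of order $m$, exactly $m$ roots of $U=M$ cluster. So a pole of $h\,\dd x$ of order $m+1$ is replaced by $m+1$ singularities of power type.

As the moments of $w$ are finite, $U\to+\infty$ whenever $x$ tends, within the support, to infinity or to a pole of $U$. The new weight therefore has compact support. If an end of the old support is a pole of $U$, then just one nearby real root lies on its inner side, and that root is the new end. So each singular point interior to the new convex hull comes from one interior to the old convex hull.

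We now replace each interior singular point $z$ by the pair $z\pm\ii\varepsilon$, in three steps. First, if the weight vanishes on both sides of $z$, replace $|x-z|^a$ by $((x-z)^2+\varepsilon^2)^{a/2}$. Second, replace the zero constant on each gap by a small non-zero one that makes the weight positive there. Third, at each remaining interior point we have $a>-1$, and we replace $|x-z|^a$ and the jump of the constant by
\[
\big((x-z)^2+\varepsilon^2\big)^{a/2}\exp\Big(b\arctan\frac{x-z}{\varepsilon}\Big),
\]
where $e^{\pi b}$ is the ratio of the values to the right and left of the jump. This is a constant times a product of conjugate powers of $x-z\pm\ii\varepsilon$.

The resulting weight is positive on a bounded interval. By \eqref{defd} it has at most $d+2$ singular points, counting infinity, and none is interior to the interval. Mapping the interval to $(0,1)$, and adding zero exponents if needed, gives \eqref{model}.
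\end{proof}

\end{document}
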